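\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\cG{\mathcal G}
\def\la{\langle}\def\ra{\rangle}\def\III{\mathrm{III}}
\def\le{\leqslant}\def\ge{\geqslant}\def\phi{\varphi}
\def\one{\mathbf 1}\def\wa{\widehat\alpha}\def\hgt{\mathrm{ht}}
\def\qed{\hfill$\square$}

\begin{document}

\begin{center}
\Large\bf Polymorphisms of Gaussian measures\\ and Krieger types of affine actions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small A countable group of affine isometries of a Hilbert space acts on the
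corresponding Gaussian space by nonsingular transformations. Marrakchi and Vaes
determined, away from one critical value of a scaling parameter, when this action has
type $\III$. Their results do not decide between $\III_1$ and $\III_0$. We show that
the type is $\III_1$, and stably so. At the critical value type $\III$ still implies
type $\III_1$ if a certain locally compact group is unimodular; this covers all proper
actions and all single transformations. Without unimodularity, ergodic components of
type $\III_0$ can appear. An ergodic Gaussian action never has type $\III_\lambda$ with
$0<\lambda<1$. The proof perturbs group elements by polymorphisms that hardly move
points but spread the Radon--Nikodym derivative.}

\section{Introduction. Gaussian actions, Krieger types, and polymorphisms}

\punct{Gaussian actions.}
Let $H$ be a separable real Hilbert space with an orthonormal basis, and let $(X,\mu)$ be
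the product of $\dim H$ lines with the standard Gaussian measure. For $\xi\in H$ the
series $\la x,\xi\ra=\sum x_i\xi_i$ converges a.s. Put
$$
\sigma(x,\xi)=\la x,\xi\ra-\tfrac12\|\xi\|^2,\qquad \mu_\xi=e^{\sigma(\cdot,\xi)}\mu .
$$
By the Cameron--Martin formula, $\mu_\xi$ is the shift of $\mu$ by $\xi$.
An affine isometry $g\eta=U_g\eta+g0$ of $H$ acts a.s.\ on $X$ by the same formula and
sends $\mu_\xi$ to $\mu_{g\xi}$, see \cite{Bog}, \cite{AIM}. We write
$$
|g|=\|g0\|=\|g^{-1}0\|,\qquad r(g,x)=\sigma(x,g^{-1}0).
$$
The function $r$ is the logarithm of the Radon--Nikodym derivative:
\begin{gather}
\int\phi(gx)\,e^{r(g,x)}\,d\mu(x)=\int\phi\,d\mu,\label{eq:RN}\\
r(gk,x)=r(g,kx)+r(k,x),\qquad \sigma(gx,g\xi)=\sigma(x,\xi)-r(g,x).\label{eq:cocycle}
\end{gather}

Thus an action $\alpha$ of a countable group $\Gamma$ by affine isometries of $H$ produces
a nonsingular action $\wa$ on $X$, the {\it Gaussian action}. Replacing the vectors $g0$ by
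$t\cdot g0$, where $t>0$, we obtain actions $\alpha^t$ and $\wa^t$. A change of the origin
in $H$ only replaces $\mu$ by an equivalent measure.

\punct{Krieger types.}
Let $\Gamma$ act on a probability space $W$ by nonsingular transformations, with logarithmic
Radon--Nikodym cocycle $r$. For $A\subset W$ and $I\subset\R$ we consider the set of returns
$$
A(g,I)=\{w\in A:\ gw\in A,\ r(g,w)\in I\}.
$$
The action is {\it semifinite} if it preserves an equivalent $\sigma$-finite measure.
A number $u$ is an {\it essential value} of an ergodic action if, for each non-null $A$ and
each neighborhood $I$ of $u$, some $A(g,I)$ is non-null. An ergodic action that is not
semifinite has type $\III_1$, $\III_\lambda$ ($0<\lambda<1$), or $\III_0$ according to
whether its group of essential values is $\R$, $\Z\ln\lambda$, or $\{0\}$, see \cite{Sch}, \cite{HO}.

The {\it Maharam extension} is the action $g(w,s)=(gw,s+r(g,w))$ on $W\times\R$. It preserves
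the measure $dw\,e^{-s}ds$. An action, ergodic or not, has {\it type $\III_1$} if all bounded
invariant functions on $W\times\R$ are independent of $s$. Equivalently, almost all its ergodic
components have type $\III_1$. It has {\it stable type $\III_1$} if its product with every
probability preserving action of $\Gamma$ has type $\III_1$.

\punct{Formulation of the problem.}
Nonsingular Gaussian actions were introduced by Arano, Isono, and Marrakchi \cite{AIM}. They
found a threshold $t_{\rm diss}$ such that $\wa^t$ is conservative below it and dissipative above it.
For actions with a mixing linear part and no fixed point, they proved ergodicity for
$t<t_{\rm diss}$ and type $\III$ for $t<t_{\rm diss}/\sqrt2$.

Marrakchi and Vaes \cite[Theorem B]{MV} decided, for an arbitrary $\alpha$ and all $t$ except one
critical value, whether $\wa^t$ is semifinite or has type $\III$. For ergodic actions and
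noncritical $t$ they also excluded the types $\III_\lambda$, $0<\lambda<1$. Type $\III_1$ was
established under additional assumptions: a mixing direction along which $|g|$ is bounded,
a spectral gap together with small $t$, quantitative weak mixing (all in \cite{MV}), actions on trees
\cite{AIM}, and $\Gamma=\Z$ with a mildly mixing linear part (Danilenko and Lema\'nczyk
\cite[Theorem 0.4]{DL}). For closed isometry groups of proper metric spaces of negative type,
\cite[Theorem D]{MV} gives the answer ``$\III_1$ or $\III_0$'' below the critical value.

Two questions remain. {\it Can type $\III_0$ occur? What happens at the critical value?}

\punct{The canonical subspace.}
Denote by $K$ the set of $\xi\in H$ such that
$$
\{g\xi:\ g\in\Gamma,\ |g|\le\rho\}\quad\text{is totally bounded for every $\rho$.}
$$
This is a closed invariant affine subspace, possibly empty. {\it If $K\ne\varnothing$, we always place
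the origin in $K$.} Let $\cG$ be the closure of $\Gamma|_K$ in the isometry group of $K$, with the
topology of pointwise convergence. If $|g_n|$ is bounded, a diagonal argument gives a subsequence along which
$g_n$ and $g_n^{-1}$ converge on $K$. So $\cG$ is locally compact and $g\mapsto|g|$ is a proper function on it.
The group $\cG$ is the same for all $\alpha^t$. Subspaces of this kind appear in
\cite[Theorem B]{MV}.

\punct{Results of the paper.}

\begin{theorem}\label{th:main}
Let $\alpha$ be any action of a countable group by affine isometries of $H$.

{\rm a)} If $K=\varnothing$, then $\wa^t$ has stable type $\III_1$ for all $t>0$.

{\rm b)} If $K\ne\varnothing$, then there is $t_c\in[0,\infty]$ such that $\wa^t$ has stable
type $\III_1$ for $0<t<t_c$ and is semifinite for $t>t_c$.

{\rm c)} If $K\neq\varnothing$ and $\cG$ is unimodular, then for every $t>0$, including $t=t_c$, the
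action $\wa^t$ is semifinite or has stable type $\III_1$.
\end{theorem}

\begin{theorem}\label{th:lambda}
An ergodic Gaussian action cannot have type $\III_\lambda$ with $0<\lambda<1$.
\end{theorem}

\begin{theorem}\label{th:example}
There is a Gaussian action of a countable group such that almost all its ergodic components have type $\III_0$.
\end{theorem}

So unimodularity cannot be omitted from Theorem \ref{th:main}.c. It holds automatically if $\Gamma$ is
nilpotent or has no nonzero homomorphism to $\R$.

\begin{corollary}\label{cor}
{\rm a)} Let $\alpha$ be proper, i.e., let the sets $\{g\in\Gamma:|g|\le\rho\}$ be finite. Then $\wa$ is
dissipative or has stable type $\III_1$.

{\rm b)} The same holds for every action of $\Z$ without a fixed point in $H$.

{\rm c)} The actions of {\rm\cite[Theorem D]{MV}} have stable type $\III_1$ for all $t$ below the critical value.
\end{corollary}

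The separation of type $\III$ from the semifinite case for $t\ne t_c$ is due to \cite{MV}; our proof does not
use it. The new points in Theorem \ref{th:main} are the type $\III_1$, its stability, and the critical value.

One question stays open. The action of Theorem \ref{th:example} is not ergodic, and we do not know whether an ergodic
Gaussian action can have type $\III_0$. This would require $t=t_c$ and a non-unimodular $\cG$.

\smallskip

{\sc Remark.} It is essential that $\Gamma$ acts by isometries. The maps $x\mapsto2^kx+b$, with $b$ a dyadic
rational, preserve the class of the Gaussian measure on $\R$, and this action has type $\III_{1/2}$. \qed

\punct{Polymorphisms.}
Our method comes from Neretin's paper \cite{Ner}. There a nonsingular map $g$ is identified with the joint
distribution of $(x,gx,e^{r(g,x)})$, and more general distributions of such triples, {\it polymorphisms}, are
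produced from {\it operator colligations}: one transforms $x$ together with auxiliary Gaussian variables and
then averages over these variables. The Radon--Nikodym derivative becomes random. In particular, it can acquire
a log-normal factor (the measure $\Xi[1,\psi]$ in \cite[Section 6]{Ner}).

We apply this construction to $g$ composed with a rotation by an angle of order $1/|g|$, which mixes $x$ with an
auxiliary variable. As $|g|\to\infty$, the perturbation becomes invisible to any given measurable set, both at
$x$ and at $gx$. The log-normal factor survives, and it produces the essential values.

Finding essential values by means of density points is a classical device, see \cite{Sch}, \cite{Sul}. We replace
the Lebesgue density theorem by Stein's maximal theorem, which is used in a similar role in \cite{ABT}.
Averaging operators for affine contractions and their weak limits are used in \cite{MV}, and rotations of
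$X\times X$ in \cite{AIM}.

\section{The rotation colligation. Preliminaries}

\punct{Notation.}
In Sections 2--5 we fix a probability preserving action of $\Gamma$ on a space $Z$, possibly a single point.
We put $W=X\times Z$ and $r(g,w)=r(g,x)$ for $w=(x,z)$. Since $\Gamma$ is countable, we may assume that
the action and the cocycle identity are defined everywhere on an invariant set of full measure.

\punct{Density points.}
For $0<\theta\le\pi/2$ consider the colligation
$\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$
acting on pairs $(x,y)\in X\times X$. Put
$$
x'=x\cos\theta+y\sin\theta,\qquad w'=(x',z),\qquad Q_\theta\phi(w)=\int\phi(w')\,d\mu(y).
$$
The map $(w,y)\mapsto w'$ preserves the measure. In the parameter $\tau=-\ln\cos\theta$ the operators $Q_\theta$
form the Ornstein--Uhlenbeck semigroup in the variable $x$, see \cite{Nel}, \cite{Bog}.

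We use the following theorem of Stein \cite[Chapter III, Section 3]{St}. {\it Let $P_\tau$ be a strongly continuous
semigroup of self-adjoint positivity preserving operators in $L^2$ of a probability space, with $P_\tau1=1$. Then
$\|\sup_\tau|P_\tau\phi|\,\|_2\le C\|\phi\|_2$, and $P_\tau\phi\to\phi$ a.s.\ as $\tau\to0$, for every $\phi\in L^2$.}
We need it only for a countable set of values of $\tau$. Taking $\phi=\one_{W\setminus A}$, we get the next lemma.

\begin{lemma}\label{l:density}
For a non-null Borel set $A\subset W$ there are $\theta_0\in(0,\pi/2)$ and a non-null subset $A'\subset A$ such that
$$
Q_\theta\one_{W\setminus A}(w)\le\tfrac1{400}\qquad\text{for all $w\in A'$ and all rational $\theta\in(0,\theta_0)$.}
$$
\end{lemma}

\punct{Commutation with an isometry.}
The distribution of $(x,gx',e^{r(g,x')})$ is a polymorphism. It is described by the following formulas.

\begin{lemma}\label{l:comm}
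Let $\xi=g^{-1}0$. For almost all $(x,y)$,
\begin{gather}
gx'=(gx)\cos\theta+y'\sin\theta,\qquad\text{where } y'=U_gy+\tan\tfrac\theta2\cdot g0,\label{eq:comm1}\\
r(g,x')-r(g,x)=-(1-\cos\theta)\la x,\xi\ra+\sin\theta\,\la y,\xi\ra.\label{eq:comm2}
\end{gather}
\end{lemma}

{\sc Proof.} We have $gx'=(U_gx)\cos\theta+(U_gy)\sin\theta+g0$ and $1-\cos\theta=\tan\frac\theta2\,\sin\theta$.
This gives (\ref{eq:comm1}). Formula (\ref{eq:comm2}) follows from the linearity of $\la x,\xi\ra$ in $x$. \qed

\smallskip

{\sc Remark.} For fixed $x$, the Mellin transform of the distribution of $e^{r(g,x')-r(g,x)}$ at a point $\lambda$ is
$\exp\{-\lambda(1-\cos\theta)\la x,\xi\ra+\frac12\lambda^2|g|^2\sin^2\theta\}$. If $|g|\to\infty$, $\theta|g|\to a$,
and $r(g,x)$ stays bounded, it tends to $\exp\{\frac12a^2\lambda^2-\frac14a^2\lambda\}$. This is the log-normal
factor mentioned above. \qed

\section{Abstract statement}

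\punct{Spreading of returns.}
Put $J_a=\{u\in\R:\ a/2\le|u|\le8a\}$.

\begin{proposition}\label{pr:spread}
For each non-null $A\subset W$ there are a non-null $A'\subset A$ and $R_0$ with the following property. Let
$|g|\ge R_0$, let $0<a\le\frac12$, and let $I\subset\R$ be closed. If $A'(g,I)$ is non-null, then $A(g,I+J_a)$ is non-null.
\end{proposition}

A non-null set $B\subset W$ is called {\it thin of width $\delta$}, where $0<\delta\le\infty$, if for some $R$
\begin{equation}
B\bigl(g,(-\delta,\delta)\bigr)\quad\text{is null whenever $|g|>R$.}\label{eq:thin}
\end{equation}

\begin{theorem}\label{th:abstract}
{\rm a)} If $W$ contains no thin sets, then the action on $W$ has type $\III_1$.

{\rm b)} Let $T\ne0$. Suppose that $e^{iTr(g,w)}=\chi(gw)/\chi(w)$ on a non-null invariant set, where $\chi$ is
measurable and $|\chi|=1$. Then $W$ contains a thin set of infinite width.
\end{theorem}

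\punct{Proof of Proposition \ref{pr:spread}.}
Take $A'$ and $\theta_0$ from Lemma \ref{l:density}, and put $R_0=1/\sin\theta_0$. For fixed $x$, the difference
$D=r(g,x')-r(g,x)$ is a Gaussian variable in $y$. By (\ref{eq:comm2}) its second moment is
$$
S_x(\theta)=(1-\cos\theta)^2\la x,\xi\ra^2+|g|^2\sin^2\theta .
$$
This function is continuous in $\theta$, vanishes at $0$, and $S_x(\theta_0)\ge1\ge4a^2$. So for each $x$ there is a
rational $\theta\in(0,\theta_0)$ with $a^2\le S_x(\theta)\le4a^2$. Fix one $\theta$ that serves all points of a non-null
set $E\subset A'(g,I)$. For almost every $w\in E$ we estimate three probabilities with respect to $y$.

\smallskip

1) The probability that $w'\notin A$ is at most $\frac1{400}$, since $w\in A'$.

\smallskip

2) The variable $y'$ in (\ref{eq:comm1}) has distribution $\mu_\eta$, where
$\|\eta\|=|g|\tan\frac\theta2\le|g|\sin\theta\le2a\le1$. The $L^2$-norm of $d\mu_\eta/d\mu$ is
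$e^{\|\eta\|^2/2}\le e^{1/2}$. Since $gw\in A'$, the Cauchy--Schwarz inequality shows that the probability that
$gw'\notin A$ is at most
$$
e^{1/2}\bigl(Q_\theta\one_{W\setminus A}(gw)\bigr)^{1/2}\le e^{1/2}/20 .
$$

3) Write $S=S_x(\theta)$. The fourth moment of $D$ is at most $3S^2$. By the Paley--Zygmund inequality, $D^2\ge S/4$
with probability at least $\frac3{16}$. By the Markov inequality, $D^2>16S$ with probability at most $\frac1{16}$.
Hence $D\in J_a$ with probability at least $\frac18$.

\smallskip

Since $\frac18>\frac1{400}+\frac{e^{1/2}}{20}$, the set of $(w,y)$ with $w'\in A(g,I+J_a)$ is non-null. It remains to
recall that $(w,y)\mapsto w'$ preserves the measure. \qed

\punct{Proof of Theorem \ref{th:abstract}.}
a) Let $F(w,s)$ be a bounded invariant function. It suffices to treat its convolutions in $s$ with continuous compactly
supported functions. So we may assume that $F_w=F(w,\cdot)$ belongs to $C(\R)$ and that
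$$
F_{gw}\bigl(s+r(g,w)\bigr)=F_w(s)\qquad\text{for all $s$ and almost all $w$.}
$$
Equip $C(\R)$ with the topology of locally uniform convergence, and let $\Phi$ be a point of the support of the
distribution of $F_w$. We show that $\Phi$ is constant.

Fix $a\in(0,\frac12]$. The set
$$
A_n=\{w:\ |F_w-\Phi|<1/n\ \text{ on } [-n-5,n+5]\}
$$
is non-null. Its subset $A_n'$ from Proposition \ref{pr:spread} is not thin. So $A_n'(g,[-\frac a4,\frac a4])$ is
non-null for some $g$ with $|g|\ge R_0$. By the proposition, there is a non-null set of $w\in A_n$ with $gw\in A_n$ and
$\frac a4\le|r(g,w)|\le9a$. Take such a $w$ and put $u_n=r(g,w)$. Then
$$
|\Phi(s+u_n)-\Phi(s)|\le2/n\qquad\text{for $|s|\le n$.}
$$
Any limit point of $u_n$ is a period of $\Phi$, and its modulus lies in $[\frac a4,9a]$. Since $a$ is arbitrary,
$\Phi$ is constant.

\smallskip

b) Put $P=2\pi/|T|$, $a=\min(\frac12,\frac P{20})$, and $I=P\Z+[-\frac a8,\frac a8]$. Choose a non-null subset $A$ of
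the invariant set on which $\chi$ varies so little that $r(g,w)\in I$ for all returns to $A$. The set $I+J_a$ is
disjoint from $I$, so all sets $A(g,I+J_a)$ are null. By Proposition \ref{pr:spread}, the set $A'(g,\R)=A'(g,I)$ is
null for $|g|\ge R_0$. \qed

\section{Thin sets and the canonical subspace}

\punct{Existence of the subspace.}

\begin{lemma}\label{l:K}
If $W$ contains a thin set, then $K\ne\varnothing$.
\end{lemma}

{\sc Proof.} Let $B$ satisfy (\ref{eq:thin}). We may assume that $\delta\le1$ and that the null sets in
(\ref{eq:thin}) are empty. Let $m$ be the invariant measure of the Maharam extension. Put $A=B\times[0,\delta)$ and
$Y=\Gamma A$. If $p$ and $gp$ lie in $A$, then $|g|\le R$.

For $p\in Y$ consider the set $\{g^{-1}0:\ gp\in A\}\subset H$. It is nonempty, and its diameter is at most $R$, because
$\|g^{-1}0-k^{-1}0\|=|kg^{-1}|$. Let $b(p)$ be the center of the smallest closed ball containing it. The map $b$ is
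measurable, since this center is the limit of any minimizing sequence chosen from a countable dense set. By construction
$b(gp)=g\,b(p)$.

Fix $\rho,\varepsilon>0$. For $|g|\le\rho$, the variables $r(g,\cdot)$ have bounded means and variances. So there is $L$
such that $m(gA\cap\{|s|>L\})<\varepsilon/2$ for all these $g$. The set $Y\cap\{|s|\le L\}$ has finite measure, so
outside a subset of measure less than $\varepsilon/2$ it is sent by $b$ to a compact set $C\subset H$. Since $m$ is invariant,
\begin{equation}
m\{p\in A:\ g\,b(p)\notin C\}<\varepsilon\qquad\text{for all $|g|\le\rho$.}\label{eq:tight}
\end{equation}

Let $\xi$ be a point of the support of $b_*(m|_A)$, and let $\beta>0$. Apply (\ref{eq:tight}) with
$\varepsilon=m\{p\in A:\|b(p)-\xi\|<\beta\}>0$. We find that all points $g\xi$, $|g|\le\rho$, lie within distance
$\beta$ of one compact set. As $\beta$ and $\rho$ are arbitrary, $\xi\in K$. \qed

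\punct{Passage to the group $\cG$.}
Let $K\ne\varnothing$, so that $0\in K$. Then $W=X_K\times Z'$, where $X_K$ is the Gaussian space of $K$, and $Z'$ is
the product of $Z$ and the Gaussian space of $K^\perp$. The action on $Z'$ preserves the measure, and $r$ depends only
on the coordinate in $X_K$. Until the end of Section 5, $x$ ranges in $X_K$.

The group $\cG$ acts on $X_K$, and the functions $\phi(gx)$, $r(g,x)$ depend on $g$ continuously in measure. We choose
their jointly measurable versions. By the Fubini theorem, an identity valid a.s.\ for each $g$ is valid for almost all pairs
$(g,x)$. Let $dg$ be a left Haar measure on $\cG$. Its image $d'g$ under inversion is a right Haar measure.
The modular function is normalized by $\int\phi(gk)\,dg=\Delta(k)^{-1}\int\phi(g)\,dg$.

\begin{lemma}\label{l:levels}
Let $W$ contain a thin set. Then there are a nonzero function $0\le f\le1$ on $X_K$ and a constant $C$ such that
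\begin{equation}
\int_\cG f(gx)\,\one_I\bigl(r(g,x)\bigr)\,d'g\le C\qquad\text{a.s.}\label{eq:levels}
\end{equation}
for every interval $I$ of length $1$. If the thin set has infinite width, this holds for $I=\R$.
\end{lemma}

{\sc Proof.} Let $B$ satisfy (\ref{eq:thin}), and let $f(x)$ be the measure of the fiber of $B$ over $x$. It suffices
to consider an open interval $I$ of length $\delta$. Take finitely many $g_i\in\Gamma$ such that the points $g_i^{-1}0$
are at distances greater than $R$ from each other. By (\ref{eq:thin}) and (\ref{eq:cocycle}), the conditions $g_iw\in B$,
$r(g_i,w)\in I$ hold a.s.\ for at most one index $i$. Integration over $Z'$ gives
\begin{equation}
\sum\nolimits_i f(g_ix)\,\one_I\bigl(r(g_i,x)\bigr)\le1\qquad\text{a.s.}\label{eq:sum}
\end{equation}
The function $\one_I$ is lower semicontinuous, so (\ref{eq:sum}) extends by approximation to $g_i\in\cG$. It then extends
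to countable families.

Choose $k_i\in\cG$ such that the points $k_i^{-1}0$ form a maximal $1$-separated subset of the orbit $\cG0$. The sets
$Nk_i$, where $N=\{g:|g|\le1\}$, cover $\cG$. The orbit is homogeneous and its closed balls are compact. Therefore, for
some $n$, each ball of radius $R+2$ in the orbit contains at most $n$ of our points. So we can split the indices into $n$
classes, with distances greater than $R+2$ inside each class. For $g\in N$ apply (\ref{eq:sum}) to the elements $gk_i$ of
one class. Integrating over $N$ with respect to $d'g$ and summing over the classes, we get (\ref{eq:levels}). \qed

\section{Calculations. The orbital integral}

\punct{The criterion.}
Let $K\ne\varnothing$. Define
$$
\ell_t(x)=\int_\cG\exp\sigma(x,t\cdot g^{-1}0)\,dg\in(0,\infty],\qquad \ell=\ell_1 .
$$
By (\ref{eq:cocycle}), for each $k\in\cG$,
\begin{equation}
\ell(kx)\,e^{r(k,x)}=\Delta(k)^{-1}\ell(x)\qquad\text{a.s.}\label{eq:ell}
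\end{equation}

\begin{theorem}\label{th:ell}
{\rm a)} Either $\ell<\infty$ a.s., or $\ell=\infty$ a.s.

{\rm b)} If $\ell<\infty$, then $\wa$ is semifinite and $\ell_t<\infty$ for all $t>1$.

{\rm c)} If $W$ contains a thin set of infinite width, then $\ell<\infty$.

{\rm d)} If $W$ contains a thin set and $\cG$ is unimodular, then $\ell<\infty$.

{\rm e)} If $W$ contains a thin set, then $\ell_t<\infty$ for all $t>1$.
\end{theorem}

For $t=\sqrt{1+\tau^2}$ put $\psi(g,y)=\sigma(y,\tau g^{-1}0)$, where $y$ ranges in a second copy of $X_K$. The rotation
$(x,y)\mapsto(x+\tau y)/t$ shows that
\begin{equation}
\int_\cG e^{r(g,x)+\psi(g,y)}\,dg\quad\text{has the same distribution as $\ell_t$.}\label{eq:rot}
\end{equation}

\punct{Proof of Theorem \ref{th:ell}.a.}
The points $x$ for which the series $\la x,g^{-1}0\ra$ converges for almost all $g$ form a Borel linear subspace of full
measure, and this subspace contains $K$. On it $\ell$ is a convex function. So $D=\{\ell<\infty\}$ is a convex Borel set.
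By (\ref{eq:ell}) it is invariant up to null sets. Suppose that $\mu(D)>0$, and consider the function
$$
u(\eta)=\mu(D-\eta)=\int_De^{\sigma(x,\eta)}\,d\mu(x),\qquad\eta\in K.
$$
It is positive, differentiable, and $\cG$-invariant. It is also logarithmically concave, by Borell's inequality
$\mu_*(cA+(1-c)B)\ge\mu(A)^c\mu(B)^{1-c}$ for Borel sets $A$, $B$ and $0<c<1$, see \cite{Bor}.

Assume that $\nabla u(\eta_0)=-v\ne0$. Then
$$
\ln u(\eta)\le\ln u(\eta_0)-\la v,\eta-\eta_0\ra/u(\eta_0).
$$
Substituting $\eta=g^{-1}0$ and using $u(g^{-1}0)=u(0)$, we see that $\la v,g^{-1}0\ra\le C$ for all $g\in\cG$. Hence
$\ell(x+sv)\le e^{sC}\ell(x)$ for $s>0$. This gives $D+sv\subset D$ and $u(\eta_0+sv)\ge u(\eta_0)$. But the derivative of
$u$ at $\eta_0$ in the direction $v$ is $-\|v\|^2<0$, a contradiction.

Thus $u$ is constant. The functions $e^{\sigma(\cdot,\eta)}$ are total in $L^2$, so $\one_D$ is constant a.s. \qed

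\punct{Proof of Theorem \ref{th:ell}.b.}
Consider the probability measure $e^{r(g,x)}dg/\ell(x)$ on $\cG$. Replacing $x$ by $kx$ transforms it by the map
$g\mapsto gk^{-1}$. Let $M(x)$ be the smallest median of the function $\Delta$ with respect to this measure. Then
$M(kx)=M(x)/\Delta(k)$. By (\ref{eq:ell}) and (\ref{eq:RN}), the measure $(\ell/M)\,\mu$ is invariant.

The mean of the integral (\ref{eq:rot}) over $y$ is $\ell(x)$. So $\ell_t<\infty$ for $t>1$. \qed

\punct{A truncation.}
Statements c)--e) are derived from one lemma.

\begin{lemma}\label{l:top}
Let $\cG$ act on a probability space $\Omega$ with logarithmic Radon--Nikodym cocycle $r_\Omega$. Let $\psi$ be a real
cocycle and let $0\le f\le1$. Suppose that
$$
\mathcal N(\omega)=\int_\cG f(g\omega)\,\one\{\psi(g,\omega)>-1\}\,d'g
$$
is finite on a non-null subset of $\{f>0\}$. Then $\int_\cG e^{r_\Omega(g,\omega)}dg$ is finite on a non-null set.
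\end{lemma}

{\sc Proof.} Choose $L$ such that $f_1=f\cdot\one\{\mathcal N\le L\}$ is nonzero. Consider the measure
$\nu_\omega=f(g\omega)\,d'g$ on $\cG$. By the cocycle identity and right invariance,
$$
\mathcal N(k\omega)=\nu_\omega\{g:\ \psi(g,\omega)>\psi(k,\omega)-1\}.
$$
Let $E$ be the set of $k$ for which the right side is at most $L$. Choose $k_n\in E$ such that $\psi(k_n,\omega)$ decreases to
$\inf_E\psi(\cdot,\omega)$. The sets $\{\psi>\psi(k_n,\omega)-1\}$ increase and cover $E$, so $\nu_\omega(E)\le L$.
This means that $\int f_1(k\omega)\,d'k\le L$ a.s. By (\ref{eq:RN}),
$$
\iint f_1(\omega)\,e^{r_\Omega(g,\omega)}\,dg\,d\omega=\iint f_1(g^{-1}\omega)\,dg\,d\omega
=\iint f_1(g\omega)\,d'g\,d\omega\le L.\eqno\square
$$

\punct{Proof of Theorem \ref{th:ell}.c--e.}
Take $f$ from Lemma \ref{l:levels}. By a), it suffices to prove finiteness on a non-null set.

\smallskip

c) Apply Lemma \ref{l:top} with $\Omega=X_K$ and $\psi=0$.

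\smallskip

d) This is a version of Maharam's recurrence theorem \cite{Mah}. Take $\Omega=X_K$ and $\psi=r$. Substitute
$x\mapsto g^{-1}x$ and then $g\mapsto g^{-1}$. Since $dg=d'g$, formulas (\ref{eq:RN}) and (\ref{eq:levels}) give
$$
\int f\mathcal N\,d\mu=\iint f(x)f(gx)\,e^{r(g,x)}\one\{r(g,x)<1\}\,d'g\,d\mu(x)\le C\sum_{j\le1}e^j<\infty .
$$

e) Let $\rho\ge1$, and let $\mathrm{Vol}(\rho)$ be the $d'g$-measure of $\{|g|\le\rho\}$. Put $c=\int f\,d\mu>0$. With
respect to the probability measure $e^{r(g,\cdot)}\mu$, the variable $r(g,\cdot)$ is Gaussian with mean $|g|^2/2$ and variance
$|g|^2$. For $|g|\le\rho$, the Chebyshev inequality shows that it exceeds $\rho^2+1/c$ with probability at most $c/2$.
On the other hand, $\int f(gx)e^{r(g,x)}d\mu=c$. Therefore
$$
\frac c2\,\mathrm{Vol}(\rho)\le\iint f(gx)\,e^{r(g,x)}\one\{r(g,x)\le\rho^2+1/c\}\,d'g\,d\mu(x)\le C_1e^{\rho^2},
$$
where the last step uses (\ref{eq:levels}).

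With respect to $\mu$, the variable $r(g,\cdot)$ has mean $-|g|^2/2$ and variance $|g|^2$. Hence
$\mu\{|r(g,\cdot)|>2\rho^2\}\le2e^{-9\rho^2/8}$ for $|g|\le\rho$. We apply (\ref{eq:levels}) on the range
$|r|\le2\rho^2$ and the volume bound outside it:
\begin{equation}
\int_{|g|\le\rho}\int f(gx)\,d\mu(x)\,d'g\le C(4\rho^2+2)+2\,\mathrm{Vol}(\rho)\,e^{-9\rho^2/8}\le C_2\rho^2.\label{eq:poly}
\end{equation}

Now let $\Omega=X_K\times X_K$ carry the action $\wa\times\wa^\tau$, and let $\psi(g,y)$ be the cocycle from (\ref{eq:rot}).
We regard $f$ as a function of the first coordinate. We have
$$
\mu\{y:\psi(g,y)>-1\}\le e^{1/2}\int e^{\psi(g,y)/2}d\mu(y)=e^{1/2-\tau^2|g|^2/8}.
$$
Together with (\ref{eq:poly}), this shows that $\mathcal N$ is integrable on $\Omega$. By Lemma \ref{l:top} and
(\ref{eq:rot}), $\ell_t<\infty$ for $t=\sqrt{1+\tau^2}$. Here $\tau>0$ is arbitrary. \qed

\punct{Proofs of Theorems \ref{th:main}, \ref{th:lambda} and Corollary \ref{cor}.}\label{ss:proofs}
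All the preceding statements apply to each $\alpha^t$ and each $Z$.

If $K=\varnothing$, there are no thin sets by Lemma \ref{l:K}, and Theorem \ref{th:abstract}.a gives Theorem \ref{th:main}.a.
Let $K\ne\varnothing$, and put
$$
t_c=\inf\{t>0:\ \ell_t<\infty\ \text{a.s.}\},\qquad \inf\varnothing=\infty .
$$
For $t>t_c$ the action is semifinite by Theorem \ref{th:ell}.b. For $t<t_c$ there are no thin sets by Theorem \ref{th:ell}.e,
so the stable type is $\III_1$. If $\cG$ is unimodular, then either $\ell_t<\infty$, or there are no thin sets by Theorem
\ref{th:ell}.d. This proves Theorem \ref{th:main}.

Theorem \ref{th:abstract}.b, Lemma \ref{l:K}, and Theorem \ref{th:ell}.c give the following statement.

\smallskip

$(*)$ {\it If $e^{iTr}$ is a coboundary on a non-null invariant subset of $X$ for some $T\ne0$, then $K\ne\varnothing$ and
$\ell<\infty$. In particular, $\wa$ is semifinite.}

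\smallskip

An ergodic action of type $\III_\lambda$, $0<\lambda<1$, admits an equivalent measure whose Radon--Nikodym derivatives lie in
$\lambda^\Z$, see \cite{HO}. So $(*)$ applies with $T=2\pi/\ln\lambda$ and gives a contradiction. This proves Theorem
\ref{th:lambda}.

For a proper action, $K=H$ and $\cG$ is discrete, hence unimodular. Then $\ell$ is proportional to
$\sum_{g\in\Gamma}e^{r(g,x)}$, and finiteness of this sum is Hopf's criterion of dissipativity. This gives Corollary \ref{cor}.a.

Let $\Gamma=\Z$ and $K\ne\varnothing$. A locally compact group with a dense cyclic subgroup is compact or isomorphic to
$\Z$. In the first case the orbits are bounded and there is a fixed point. In the second case the action is proper. This gives b).

Finally, for a continuous action of a second countable locally compact group, the invariant functions on the Maharam extension and
the invariant equivalent measures do not change on passing to a countable dense subgroup. The actions of \cite[Theorem D]{MV} are not
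semifinite anywhere below their critical value. So parts a) and b) of Theorem \ref{th:main} give c). \qed

\section{An action of type $\III_0$}

We use the standard affine actions associated with trees, cf.\ \cite{AIM}, and a lacunary choice of parameters, as in the
examples of type $\III_0$ in \cite{AW}.

\punct{One block.}
Consider the tree in which each vertex has one parent and $q$ children, where $q\ge16$. Fix a vertex $o$ and put
$\kappa=\ln q$. If the path from $o$ to $v$ makes $i$ steps towards parents and then $j$ steps towards children, put
$\hgt(v)=j-i$. Define $\iota(v)\in\ell^2(\text{edges})$ as $\sqrt{8\kappa}$ times the sum of the edges of this path, where
the first $i$ edges have the sign minus.

Let $\Lambda$ be a countable dense subgroup in the group of automorphisms that commute with taking the parent. It acts on
$\ell^2(\text{edges})$ by affine isometries: the linear part permutes the edges, and $g\,\iota(v)=\iota(gv)$. Put
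$$
V(x,v)=\sigma(x,\iota(v))-\kappa\,\hgt(v).
$$
By (\ref{eq:cocycle}),
\begin{equation}
V(gx,gv)=V(x,v)-V(x,g^{-1}o).\label{eq:V}
\end{equation}

For the $q+1$ neighbors of $o$, the variables $V(\cdot,v)$ are independent and Gaussian, with variance $8\kappa$. The mean is
$-3\kappa$ for the parent and $-5\kappa$ for a child. Put $p=(16\pi\kappa)^{-1/2}e^{-9\kappa/16}$. The density for the parent
and the sum of the densities for the children are, respectively,
\begin{equation}
p\,e^{-3u/8-u^2/16\kappa},\qquad p\,e^{-5u/8-u^2/16\kappa}.\label{eq:dens}
\end{equation}
There are at most $q^j$ vertices with given $i$, $j$. For each of them the mean of $e^{V/2}$ is
$e^{-\kappa(i+j)-\kappa(j-i)/2}$. Hence, with an absolute constant $C$,
\begin{equation}
\int\sum_{v:\ i+j\ge2}e^{V(x,v)/2}\,d\mu(x)\le\sum_{i+j\ge2}e^{-\kappa(i+j)/2}\le Ce^{-\kappa}.\label{eq:far}
\end{equation}
In particular, $V(x,\cdot)$ attains its maximum a.s. It does so at a single vertex, because differences of its values have
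continuous distributions.

\punct{The action.}
For $n\ge1$ put $q_n=2^{4^n}$, and let $\kappa_n$, $p_n$ be the corresponding numbers. Take $N_n=\lceil1/(np_n)\rceil$ copies of
the block with $q=q_n$ and call them blocks of {\it level $n$}. Then
$$
1/n\le N_np_n\le2/n .
$$
Let $H$ be the orthogonal sum of the spaces of all blocks, and let $\Gamma$ be the direct sum of their groups $\Lambda$. The orbit
of $0$ consists of the collections of vertices $(v_k)$, one in each block, with $v_k=o$ for all but finitely many $k$. Each ball
contains finitely many such points, and the trees are locally finite. It follows that $K=H$.

\begin{lemma}\label{l:ex1}
For this action $\ell=\infty$ a.s.
\end{lemma}

{\sc Proof.} Normalize $dg$ so that the stabilizer of $0$ has measure $1$. The set of $g\in\cG$ with $g^{-1}0=(v_k)$ is a left
translate of the stabilizer of $(v_k)$. In a block, the stabilizer of a vertex has index $q$ in the stabilizer of its parent. So the
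measure of our set is the product of the numbers $q^{-\hgt(v_k)}$ over the blocks, and
$$
\ell(x)=\prod_{\text{blocks}}\ \sum_ve^{V(x,v)}.
$$
Each factor is at least $1$. It is at least $2$ if $V\ge0$ at the parent of $o$. By (\ref{eq:dens}), at level $n$ this event has
probability at least $p_n/2$. The blocks are independent and $\sum N_np_n=\infty$, so the event occurs in infinitely many blocks. \qed

\smallskip

Put $L_n=\frac12\ln n$. Say that level $n$ is {\it good} for $x$ if the following three conditions hold in its blocks:

\smallskip

(i) $V\le L_n$ at all neighbors of $o$;

(ii) there is at most one pair (block, neighbor of $o$) with $V\ge-L_n$;

(iii) $V<-L_n$ at all vertices at distance at least $2$ from $o$.

\begin{lemma}\label{l:ex2}
For almost every $x$, all sufficiently high levels are good.
\end{lemma}

{\sc Proof.} By (\ref{eq:dens}), condition (i) fails with probability $O(n^{-1}e^{-3L_n/8})=O(n^{-19/16})$. The expected number of
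pairs in (ii) is $O(n^{-1}e^{5L_n/8})=O(n^{-11/16})$. By independence, (ii) fails with probability $O(n^{-11/8})$. By (\ref{eq:far}),
condition (iii) fails with probability at most $CN_ne^{L_n/2-\kappa_n}=O(\kappa_n^{1/2}e^{-7\kappa_n/16})$. All three bounds are
summable. \qed

\punct{Proof of Theorem \ref{th:example}.}
By Lemma \ref{l:ex1} and statement $(*)$ of Subsection \ref{ss:proofs}, the action is not semifinite on any non-null invariant set.
So almost all its ergodic components have type $\III$. It remains to exclude nonzero essential values.

Let $B_N$ be the set of $x$ for which all levels $n\ge N$ are good and, in each block of level less than $N$, the vertex $o$ is the
only point of maximum of $V(x,\cdot)$. The last condition can be achieved by applying an element of $\Gamma$ that acts only in these
finitely many blocks. By Lemma \ref{l:ex2}, almost every $x$ lies in $\Gamma B_N$ for all large $N$.

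Suppose that $x$ and $gx$ lie in $B_N$, and let $g^{-1}0=(v_k)$. By (\ref{eq:V}), in the $k$-th block we have
$V(gx,go)=-V(x,v_k)$. At levels less than $N$ this forces $v_k=o$. At a level $n\ge N$ it gives $|V(x,v_k)|\le L_n$, by (i) and (iii)
applied to both $x$ and $gx$. Now (ii) and (iii) show that $v_k\ne o$ in at most one block of this level, and that in such a block
$v_k$ is a neighbor of $o$.

The number $r(g,x)$ is the sum of $V(x,v_k)+\kappa\,\hgt(v_k)$ over all blocks. Thus the contribution of level $n$ is either zero or
differs from $\pm\kappa_n$ by at most $L_n$. If $r(g,x)\ne0$ and $n\ge N$ is the highest level that contributes, then
$$
|r(g,x)|\ge\kappa_n-\sum_{j<n}\kappa_j-\sum_{j\le n}L_j\ge\kappa_n/3\ge\kappa_N/3 .
$$

Almost every ergodic component meets $B_N$ in a set of positive measure for all large $N$. Its Radon--Nikodym cocycle is the
restriction of $r$. Since $\kappa_N\to\infty$, it has no nonzero essential values, and its type is $\III_0$. \qed

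\smallskip

{\sc Remark.} By Theorem \ref{th:main}, in this example $t_c=1$. The action $\wa^t$ has stable type $\III_1$ for $t<1$, has components
of type $\III_0$ for $t=1$, and is semifinite for $t>1$. \qed

\begin{thebibliography}{99}

\bibitem{ABT} L.~Ambrosio, E.~Bru\`e, D.~Trevisan, {\it Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and
$RCD(K,\infty)$ spaces.} Adv. Math. 339 (2018).

\bibitem{AW} H.~Araki, E.~J.~Woods, {\it A classification of factors.} Publ. RIMS 4 (1968).

\bibitem{AIM} Y.~Arano, Y.~Isono, A.~Marrakchi, {\it Ergodic theory of affine isometric actions on Hilbert spaces.}
Geom. Funct. Anal. 31 (2021).

\bibitem{Bog} V.~I.~Bogachev, {\it Gaussian measures.} Amer. Math. Soc., 1998.

\bibitem{Bor} C.~Borell, {\it Convex measures on locally convex spaces.} Ark. Mat. 12 (1974).

\bibitem{DL} A.~I.~Danilenko, M.~Lema\'nczyk, {\it Ergodic cocycles of IDPFT systems and nonsingular Gaussian actions.}
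Ergodic Theory Dynam. Systems 42 (2022); arXiv:2006.08567.

\bibitem{HO} T.~Hamachi, M.~Osikawa, {\it Ergodic groups of automorphisms and Krieger's theorems.}
Seminar on Mathematical Sciences 3, Keio University, 1981.

\bibitem{Mah} D.~Maharam, {\it Incompressible transformations.} Fund. Math. 56 (1964).

\bibitem{MV} A.~Marrakchi, S.~Vaes, {\it Nonsingular Gaussian actions beyond the mixing case.}
Adv. Math. 397 (2022); arXiv:2006.07238.

\bibitem{Nel} E.~Nelson, {\it The free Markoff field.} J. Funct. Anal. 12 (1973).

\bibitem{Ner} Yu.~A.~Neretin, {\it Symmetries of Gaussian measures and operator colligations.} J. Funct. Anal. 263 (2012).

\bibitem{Sch} K.~Schmidt, {\it Cocycles on ergodic transformation groups.} Macmillan of India, 1977.

\bibitem{St} E.~M.~Stein, {\it Topics in harmonic analysis related to the Littlewood--Paley theory.}
Ann. of Math. Studies 63, Princeton Univ. Press, 1970.

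\bibitem{Sul} D.~Sullivan, {\it Discrete conformal groups and measurable dynamics.} Bull. Amer. Math. Soc. 6 (1982).

\end{thebibliography}

\end{document}
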